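\documentclass{amsart}
\usepackage{amssymb}
\renewcommand{\theenumi}{\roman{enumi}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{qst}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\In}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\End}{\operatorname{End}}

\title[Bounded groups of perturbations of the identity]{Bounded groups of perturbations of the identity\\ and maximal norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a bounded group of finite rank or compact perturbations of the identity of a Banach space either moves only a finite-dimensional subspace or gives rise to an unconditional basic sequence. An infinite group of this kind that is discrete in the strong operator topology exists precisely on the spaces containing $c_0$. This answers a question of Antunes, Ferenczi, Grivaux and Rosendal. We deduce that the isometry group of every hereditarily indecomposable space is a compact Lie group and that no such space admits a maximal norm.
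\end{abstract}
\maketitle

\section{Introduction}

A \emph{bounded group} on a real or complex Banach space $X$ is a norm-bounded subgroup of $\GL(X)$, i.e.\ a group of isometries for some equivalent norm. We call it \emph{finitary} if the fixed point subspace of each of its elements has finite codimension. More generally, we call it a \emph{Riesz group} if $g-1$ is a Riesz operator, for instance a compact or a strictly singular one, for each of its elements $g$. A group acts \emph{nearly trivially} if $X$ is the direct sum of two invariant subspaces, one of finite dimension and one on which the group acts by scalars.

Such groups arise in the search for the most symmetric norm on $X$. A norm is \emph{maximal} if its isometry group is a maximal bounded group, and Wood asked whether every Banach space has an equivalent maximal norm \cite{Wood}. Ferenczi and Rosendal gave the first counterexamples \cite{FR}; for later results see \cite{DR} and the survey \cite{CFR}. Their starting point is a \emph{hereditarily indecomposable} space, i.e.\ an infinite-dimensional space in which no closed subspace splits into two infinite-dimensional summands. In the complex case every operator on such a space is a strictly singular perturbation of a scalar \cite{GM}. Building on work of R\"abiger and Ricker \cite{RR}, they showed that each single isometry of such a complex space acts nearly trivially.

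The passage from single isometries to the whole group is carried out in \cite{FR} for separable reflexive spaces, and only under the additional hypothesis that the space lacks a basis or a finite-dimensional decomposition (cf.\ \cite[Thm.~2.10]{CFR}). The case that could not be excluded is that of an infinite finitary group which is discrete in the strong operator topology. Antunes, Ferenczi, Grivaux and Rosendal found such a group on $c_0$ and asked whether one exists on a reflexive space \cite[Question~8.4]{AFGR}. They pointed out that a negative answer would settle the matter for all separable, reflexive, complex hereditarily indecomposable spaces. For the more restrictive class of almost transitive norms it has recently been shown that the algebra of operators cannot be commutative modulo the strictly singular ones \cite[Thm.~6.3]{FC}. This does not rule out maximal norms.

In this paper we prove a dichotomy for Riesz groups on arbitrary Banach spaces. It answers the above question in the negative and identifies $c_0$ as the only source of examples. We then treat arbitrary bounded groups on spaces without copies of $c_0$ whose algebra of operators is finite-dimensional modulo the inessential ones. Neither reflexivity, nor separability, nor any hypothesis on bases is needed, and the spaces may contain unconditional basic sequences. The last section contains a question that we leave open.

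\section{Notations}

We write $\Lc(X)$ for the algebra of bounded operators on $X$ and $\In(X)$ for the ideal of \emph{inessential} operators, i.e.\ of those $T$ for which $1-ST$ is Fredholm for all $S\in\Lc(X)$. The inessential operators form a closed operator ideal which contains the strictly singular operators. An operator that is invertible modulo $\In(X)$ is Fredholm. An operator $T$ is \emph{Riesz} if $\lambda-T$ is Fredholm for all complex $\lambda\neq0$. Inessential operators are Riesz. If the essential spectrum of an operator is finite, then all other points of its spectrum are isolated and have spectral projections of finite rank. For these facts see \cite{Aiena}.

Spectral notions on a real space refer to its complexification, which we norm in such a way that the norms of real operators are preserved. When a bounded group $G$ is given, we pass to the norm $\sup_{g\in G}\|gx\|$ and thus assume that $G$ consists of isometries. We denote the fixed point subspace of $G$ by $X^G$ and call the algebraic sum
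\[
V(G)=\sum_{g\in G}(g-1)X
\]
the \emph{support} of $G$. Closures of groups are taken in the operator norm. Integrals over compact groups refer to the Haar probability measure.

\section{Strategy and Results}

The model for a group with infinite-dimensional support is the group of finitely many sign changes of an unconditional basis. Its generators have disjoint supports. In general one cannot find even two nontrivial elements with disjoint supports (cf.\ Section~\ref{sub:examples}), and we work with the following substitute.

\begin{definition}
A sequence $(g_k)$ in a Riesz group is \emph{almost disjoint} if the operators $T_k=g_k-1$ satisfy
\[
\inf_k\|T_k\|>0\qquad\text{and}\qquad\sum_{k\neq l}\|T_kT_l\|<\infty .
\]
\end{definition}

This notion does not depend on the choice of an equivalent norm. An element with infinite spectrum has an almost disjoint sequence of powers. If there is no such element, then the group is finitary and its linear span carries an involution and a positive trace. We use them to separate the finite-dimensional components of the group from the remaining ones. On the former an element can be made small by the pigeonhole principle. On the latter its support can be moved away by conjugation. The result reads as follows.

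\begin{theorem}\label{thm:main}
For every Riesz group $G$ on a real or complex Banach space $X$ one of the following cases holds.
\begin{enumerate}
\item The support $V(G)$ is finite-dimensional and $X=V(G)\oplus X^G$.
\item The group $G$ contains an almost disjoint sequence, and $X$ contains an unconditional basic sequence.
\end{enumerate}
If $X$ contains no isomorphic copy of $c_0$, then in case $(ii)$ the almost disjoint sequence converges strongly to the identity, and there is an operator $S\in\Lc(X)$ such that $t-S$ is not Fredholm for any $t\in[0,1]$.
\end{theorem}

Since reflexive spaces do not contain $c_0$, the next theorem answers \cite[Question~8.4]{AFGR}.

\begin{theorem}\label{thm:discrete}
For a Banach space $X$ the following are equivalent.
\begin{enumerate}
\item $X$ contains an isomorphic copy of $c_0$.
\item There is an infinite bounded finitary group on $X$ that is discrete in the strong operator topology.
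\item There is an infinite Riesz group on $X$ that is discrete in the strong operator topology.
\end{enumerate}
\end{theorem}

A general bounded group is studied by means of its image in $\Lc(X)/\In(X)$. If this algebra is finite-dimensional, then the closure of the image is a compact Lie group, and Theorem~\ref{thm:main} allows us to lift its structure to the group itself.

\begin{theorem}\label{thm:few}
Let $X$ be an infinite-dimensional Banach space that contains no isomorphic copy of $c_0$, and assume that $\Lc(X)/\In(X)$ is finite-dimensional. Then the following statements hold.
\begin{enumerate}
\item Every bounded group on $X$ spans a finite-dimensional algebra. In particular, the isometry group of every equivalent norm is a compact Lie group.
\item If $\Lc(X)/\In(X)$ is one-dimensional, then every bounded group on $X$ acts nearly trivially.
\item No bounded group on $X$ is maximal, i.e.\ $X$ has no equivalent maximal norm.
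\end{enumerate}
\end{theorem}

The hypothesis on $c_0$ is necessary for $(i)$ by Theorem~\ref{thm:discrete}. For separable $X$ it follows from the other hypothesis, since a copy of $c_0$ would be complemented by Sobczyk's theorem.

A hereditarily indecomposable space does not contain $c_0$. Its algebra of operators modulo the strictly singular ones is $\mathbb C$ in the complex case \cite{GM} and $\mathbb R$, $\mathbb C$ or $\mathbb H$ in the real case \cite{Fer}. Hence we obtain

\begin{corollary}
Let $X$ be a real or complex hereditarily indecomposable space. Then the isometry group of $X$ is a compact Lie group and $X$ has no equivalent maximal norm. In the complex case the isometry group acts nearly trivially.
\end{corollary}

Theorem~\ref{thm:few} also applies to all finite powers of these spaces and to the complex hereditarily finitely decomposable spaces of \cite{Fer}. Moreover, it applies to every separable space on which each operator is a compact perturbation of a scalar. Every separable uniformly convex space embeds into a space of the latter kind \cite{AFH}.

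\section{Examples and properties}

\subsection{Groups with infinite-dimensional support}\label{sub:examples}
On complex $\ell_2$ the diagonal operator with entries $e^{i/j}$, $j\geq1$, generates a Riesz group in which only the identity is a finite rank perturbation of the identity. A finitary example is obtained by letting a root of unity $\zeta$ of $2$-power order act as the diagonal operator with entries $\zeta,\zeta^2,\zeta^4,\ldots$. Every nontrivial element of this group moves the first basis vector. So $(g-1)(h-1)\neq0$ holds for all nontrivial elements $g$ and $h$.

The following example is the one from \cite[Prop.~4.3]{AFGR}, adapted to uncomplemented copies of $c_0$.

\begin{lemma}\label{lem:c0}
If $X$ contains a copy of $c_0$, then there is an infinite bounded finitary group on $X$ that is discrete in the strong operator topology.
\end{lemma}
\begin{proof}
Let $(e_n)_{n\geq0}$ be equivalent to the standard basis of $c_0$, and let $f_n\in X^*$ be uniformly bounded extensions of the coordinate functionals. For a finite set $A$ of positive integers put
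\[
s_Ax=x-2\sum_{n\in A}(f_n(x)+f_0(x))\,e_n .
\]
These operators are uniformly bounded and satisfy $s_As_B=s_{A\triangle B}$. For $A\neq\emptyset$ the norm of $s_Ae_0-e_0=-2\sum_{n\in A}e_n$ is bounded away from zero. Hence the $s_A$ form a group as required.
\end{proof}

\subsection{Isometries with small spectrum}
We need a well-known quantitative form of Gelfand's theorem on isometries with spectrum $\{1\}$.

\begin{lemma}\label{lem:gelfand}
Let $u$ be a surjective linear isometry whose spectrum is contained in $\{e^{it}:|t|\leq\theta\}$, where $0\leq\theta\leq1/2$. Then $\|u-1\|\leq2\theta$.
\end{lemma}
\begin{proof}
We can assume that the space is complex and write $u=e^{iA}$, where $A$ has spectral radius at most $\theta$. The entire function $F(\zeta)=e^{i\zeta A}$ has exponential type at most $\theta$. Because of $F(n+s)=u^nF(s)$, the supremum $M$ of $\|F\|$ on $\mathbb R$ is attained on $[0,1]$. Bernstein's inequality \cite[Thm.~11.1.2]{Boas}, applied to the matrix coefficients of $F$, gives $\|F'\|\leq\theta M$ on $\mathbb R$. Thus $\|F(s)-1\|\leq\theta M$ for $0\leq s\leq1$. This implies $M\leq1+\theta M$, hence $M\leq2$ and $\|u-1\|\leq2\theta$.
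\end{proof}

\subsection{Almost disjoint sequences}
The next proposition shows that all further assertions of Theorem~\ref{thm:main} follow from the existence of an almost disjoint sequence.

\begin{proposition}\label{prp:disjoint}
Let $(g_k)$ be an almost disjoint sequence in a Riesz group on $X$. Then $X$ contains an unconditional basic sequence. If $X$ does not contain $c_0$, then $g_k\to1$ strongly, and there is an operator $S$ such that $t-S$ is not Fredholm for any $t\in[0,1]$.
\end{proposition}
\begin{proof}
Put $T_k=g_k-1$, $h_0=1$ and $h_l=g_l\cdots g_1$. We have
\[
h_l-h_{l-1}=T_lh_{l-1}=T_l+\sum_{k<l}T_lT_kh_{k-1}.
\]
Summing over $l$ gives $\|T_1+\ldots+T_n\|\leq2+\sum_{k\neq l}\|T_lT_k\|$. The same argument applies to every subsequence. So all finite subsums of $\sum T_k$ are uniformly bounded.

Since $g_k^{-1}-1=-g_k^{-1}T_k=-T_kg_k^{-1}$, the inverses are almost disjoint as well. Therefore the operators
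\[
S_k=2-g_k-g_k^{-1}=-g_k^{-1}T_k^2
\]
also have uniformly bounded finite subsums, and they satisfy $\|S_lS_k\|\leq4\|T_lT_k\|$.

By Lemma~\ref{lem:gelfand} each $g_k$ has a spectral value $\lambda_k$ such that $\inf_k|\lambda_k-1|>0$. It is an eigenvalue, as $T_k$ is Riesz. Hence $s_k=|\lambda_k-1|^2$ is a real eigenvalue of $S_k$, and there is a corresponding unit eigenvector $y_k\in X$. Put $U_k=S_k/s_k$. After discarding finitely many terms we have
\[
U_ky_k=y_k,\qquad \sum_{k\neq l}\|U_ly_k\|\leq\sum_{k\neq l}\|U_lU_k\|\leq\frac12,\qquad \Big\|\sum\theta_kU_k\Big\|\leq C
\]
for some constant $C$ and all finitely supported scalar sequences with $|\theta_k|\leq1$.

Let $x=\sum a_ky_k$ be a finite linear combination and put $a=\max|a_k|$. Applying $\sum\theta_lU_l$ to $x$ yields
\[
\Big\|\sum\theta_ka_ky_k\Big\|\leq C\|x\|+\frac a2 .
\]
Choosing for $\theta$ the indicator of an index at which $|a_k|$ is maximal, we get $a\leq2C\|x\|$. Consequently $\|\sum\theta_ka_ky_k\|\leq2C\|x\|$ for all $\theta$ as above, i.e.\ $(y_k)$ is an unconditional basic sequence.

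Now assume that $X$ does not contain $c_0$. Then a series in $X$ with bounded finite subsums converges unconditionally \cite{BP}. In particular, $T_kx\to0$ for all $x\in X$. Moreover, for a sequence $(\theta_k)$ that is dense in $[0,1]$ the series $\sum\theta_kU_k$ converges strongly to a bounded operator $S$. We have
\[
\|Sy_k-\theta_ky_k\|\leq\sum_{l:\,l\neq k}\|U_lU_k\|\longrightarrow0 .
\]
So for every $t\in[0,1]$ the images under $t-S$ of a subsequence of $(y_k)$ tend to zero. If $t-S$ were Fredholm, this subsequence would have a cluster point. That is impossible for a normalized basic sequence.
\end{proof}

\section{Cyclic groups}

It is shown in \cite{FR} that an inessential perturbation of the identity which is an isometry with infinite spectrum gives rise to an unconditional basic sequence. We need the following more precise statement.

\begin{proposition}\label{prp:cyclic}
Let $g$ be an element of a Riesz group. Then either $g-1$ has finite rank or the group generated by $g$ contains an almost disjoint sequence.
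\end{proposition}
\begin{proof}
We can assume that $X$ is complex. If the spectrum of $g$ is finite, then the spectral subspace of $1$ has finite codimension, and $g$ is the identity on it by Lemma~\ref{lem:gelfand}. So assume that there are infinitely many eigenvalues. They accumulate at $1$. We claim that for every $\theta\in(0,1/2]$ there is an integer $m$ with
\begin{equation}\label{eq:power}
\|g^m-1\|\geq1\qquad\text{and}\qquad\|(g-1)(g^m-1)\|\leq7\theta .
\end{equation}

Let $Q$ be the spectral projection for the finitely many eigenvalues $e^{it}$ with $\theta<|t|\leq\pi$. It has finite rank, and on its kernel we have $\|g-1\|\leq2\theta$ by Lemma~\ref{lem:gelfand}. The restriction of $g$ to $QX$ generates a relatively compact group. Hence there is some $d>0$ such that every real number has distance at most $d$ from the set
\[
B=\{m\in\mathbb Z:\|(g^m-1)Q\|\leq\theta\}.
\]
For $m\in B$, a unit vector $x$ and $y=(g^m-1)x$ we have $\|Qy\|\leq\theta$ and $\|y-Qy\|\leq2+\theta$. Thus
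\[
\|(g-1)y\|\leq2\theta+2\theta(2+\theta)\leq7\theta .
\]
Now choose an eigenvalue $e^{it}$ with $0<|t|<1/d$ and some $m\in B$ within distance $d$ of $\pi/t$. Then $|mt-\pi|<1$ and so $|e^{imt}-1|\geq1$. This proves \eqref{eq:power}.

For all integers $m$ and $n$ we have
\[
\|(g^n-1)(g^m-1)\|\leq|n|\,\|(g-1)(g^m-1)\|.
\]
Therefore \eqref{eq:power} allows us to choose $m_1,m_2,\ldots$ successively such that the commuting operators $T_l=g^{m_l}-1$ satisfy $\|T_l\|\geq1$ and $\sum_{k<l}\|T_kT_l\|\leq2^{-l}$.
\end{proof}

\section{Finitary groups}

Throughout this section $G$ is a finitary group of isometries of $X$.

\subsection{The trace form}
Let $K<G$ be generated by $g_1,\ldots,g_n$. For each $g\in K$ the operator $g-1$ has its range in $\sum_i(g_i-1)X$ and vanishes on $\bigcap_i\ker(g_i-1)$. Hence $V(K)$ is finite-dimensional and the algebra
\[
\J_K=\operatorname{span}\{g-1:g\in K\}
\]
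is finite-dimensional. In particular, $\overline K$ is a compact group. The operator
\[
Q_K=\int_{\overline K}(1-g)\,dg\in\J_K
\]
has norm at most $2$, and $1-Q_K$ is a projection onto $X^K$ that annihilates $V(K)$. So we have
\begin{equation}\label{eq:split}
X=V(K)\oplus X^K,
\end{equation}
and $Q_K$ is the unit of $\J_K$. Such decompositions are also the starting point of \cite{FR}.

With respect to a $K$-invariant inner product on $V(K)$ the algebra $\J_K$ is a self-adjoint subalgebra of $\End(V(K))$. The adjoint is determined by $(g-1)^*=g^{-1}-1$. It therefore does not depend on the inner product and is compatible with enlarging $K$. We obtain an involution on the union $\J$ of all $\J_K$ and a Euclidean norm
\[
|a|=\tr(a^*a)^{1/2}
\]
on $\J$ which is invariant under the involution and under left and right multiplication by $G$. By a \emph{projection} in $\J$ we mean a self-adjoint idempotent. We write $\A$ for the linear span of $G$.

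The norm $|\cdot|$ need not be equivalent to the operator norm on $\J$. However, for $a,b\in\J$ the space $a\A b$ is finite-dimensional, since $a$ and $b$ have finite rank. On such a space the two norms are equivalent.

\subsection{Finite-dimensional components}
Let $Z$ be the set of projections in $\J$ that commute with $G$. The following lemma is a version of the Jacobs--de Leeuw--Glicksberg decomposition into an almost periodic and a weakly mixing part \cite{dLG}. It requires no weak compactness in $X$.

\begin{lemma}\label{lem:mixing}
For every projection $q\in\J$ there is some $z\in Z$ such that $p=q(1-z)$ satisfies
\[
\inf_{\gamma\in G}|a\gamma p|=0\qquad\text{for all }a\in\J .
\]
\end{lemma}
\begin{proof}
Choose $z\in Z$ such that $qz$ has maximal rank. For $z'\in Z$ we also have $z+z'-zz'\in Z$, and $q(z+z'-zz')$ is the sum of the orthogonal projections $qz$ and $pz'$. Hence
\begin{equation}\label{eq:pz}
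pz'=0\qquad\text{for all }z'\in Z .
\end{equation}
Suppose that there are $a\in\J$ and $\delta>0$ such that $|a\gamma p|^2=\tr(a^*a\,\gamma p\gamma^{-1})\geq\delta$ for all $\gamma\in G$. Put $r=\rk p$ and $D=r|a|^2/\delta$.

For a finitely generated $L<G$ with $a,p\in\J_L$ consider
\[
m=\int_{\overline L}\gamma p\gamma^{-1}\,d\gamma\in\J_L .
\]
This operator is positive semidefinite on $V(L)$, has trace $r$ and commutes with $L$. Its largest eigenvalue $\lambda$ satisfies $\delta\leq\tr(a^*am)\leq\lambda|a|^2$. The corresponding eigenprojection $w$ is a polynomial in $m$ without constant term. So it lies in $\J_L$ and commutes with $L$, and its rank is at most $r/\lambda\leq D$. Moreover, $\tr(pw)=\tr(mw)>0$. Thus $pw$ belongs to the set
\[
P_L=\{f\in p\J p:\ f\text{ is a nonzero projection and }\dim\operatorname{span}(LfX)\leq D\}.
\]

The set $P_L$ is a closed and bounded subset of the finite-dimensional space $p\J p$, because $1\leq|f|^2\leq r$ holds on it and because the rank of an operator is lower semicontinuous. It decreases when $L$ is enlarged. Hence some $f$ lies in all $P_L$, and then $\dim\operatorname{span}(GfX)\leq D$.

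It follows that $\A f$ is finite-dimensional, and so is $f\A=(\A f)^*$. Therefore $I=\operatorname{span}(\A f\A)$ is a finite-dimensional self-adjoint ideal of $\A$. It is contained in some $\J_L$ and so it has a unit $z'$, which is a projection. For $g\in G$ both $gz'$ and $z'g$ lie in $I$, whence $gz'=z'gz'=z'g$. This shows $z'\in Z$. But now \eqref{eq:pz} gives $f=fz'=fpz'=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:pigeon}
Assume that $V(G)$ is infinite-dimensional. Then for every $z\in Z$ and every $\eta>0$ there is some $h\in G$ with $\|(h-1)z\|\leq\eta$ and $\|h-1\|>1/2$.
\end{lemma}
\begin{proof}
The set $Gz$ is a bounded subset of the finite-dimensional space $z\A z$. Choose $g_1,\ldots,g_n\in G$ such that the $g_iz$ are $\eta$-dense in it. Every $g\in G$ can then be written as $g=hg_i$ with $\|(h-1)z\|\leq\eta$.

Suppose that the claim fails, and put $Y=\bigcap_i\ker(g_i-1)$. For $x\in Y$ and $g=hg_i$ as above we obtain
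\[
\|gx-x\|=\|hx-x\|\leq\|x\|/2 .
\]
If in addition $x\in V(G)$, then $x\in V(L)$ for some finitely generated $L<G$. The average of $gx$ over $\overline L$ vanishes, so that $\|x\|\leq\|x\|/2$ and $x=0$. Hence $V(G)$ intersects the finite-codimensional subspace $Y$ trivially. This contradicts the assumption.
\end{proof}

\subsection{The dichotomy}

\begin{proposition}\label{prp:finitary}
If $V(G)$ is infinite-dimensional, then $G$ contains an almost disjoint sequence.
\end{proposition}
\begin{proof}
Let $K<G$ be finitely generated and let $\eta>0$. We first find some $g\in G$ for which $T=g-1$ satisfies
\begin{equation}\label{eq:escape}
\|T\|>1/2,\qquad\|TQ_K\|\leq3\eta,\qquad\|Q_KT\|\leq3\eta .
\end{equation}
Write $Q_K=zQ_K+p$ as in Lemma~\ref{lem:mixing}. Choose $h$ for $z$ and $\eta$ according to Lemma~\ref{lem:pigeon}, and put $a=h-1$. We take $g=\gamma^{-1}h\gamma$ for a suitable $\gamma\in G$, so that $T=\gamma^{-1}a\gamma$.

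For every choice of $\gamma$ we have $\|T\|=\|a\|>1/2$ and $\|Tz\|=\|zT\|\leq\eta$. Hence $TzQ_K$ and $zQ_KT=Q_KzT$ have norm at most $2\eta$. Moreover,
\[
\|Tp\|=\|a\gamma p\|\qquad\text{and}\qquad\|pT\|=\|p\gamma^{-1}a\| .
\]
The operators on the right hand sides lie in the finite-dimensional spaces $a\A p$ and $p\A a$, which do not depend on $\gamma$. Because of $a^*=-h^{-1}a$ we have $|p\gamma^{-1}a|=|a\gamma p|$. So by Lemma~\ref{lem:mixing} we can choose $\gamma$ such that both $\|Tp\|$ and $\|pT\|$ are at most $\eta$. This proves \eqref{eq:escape}.

Now choose $g_l$ inductively by \eqref{eq:escape} with $K=\langle g_1,\ldots,g_{l-1}\rangle$ and $3\eta=2^{-l}$. For $k<l$ we have $T_k=Q_KT_k=T_kQ_K$. Thus $\|T_lT_k\|$ and $\|T_kT_l\|$ are at most $2^{1-l}$, and the sequence $(g_l)$ is almost disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prp:disjoint} it suffices to show that we are in case $(i)$ if $G$ contains no almost disjoint sequence. Under this assumption $G$ is finitary by Proposition~\ref{prp:cyclic}, and $V(G)$ is finite-dimensional by Proposition~\ref{prp:finitary}. So $V(G)=V(K)$ for some finitely generated $K<G$. For every finitely generated $L$ between $K$ and $G$ the spaces $X^L\subset X^K$ have the same finite codimension by \eqref{eq:split}. Hence $X^K=X^G$ and $X=V(G)\oplus X^G$.
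\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
The implication $(i)\Rightarrow(ii)$ is Lemma~\ref{lem:c0}, and $(ii)\Rightarrow(iii)$ is clear. Let $G$ be an infinite Riesz group on a space that does not contain $c_0$. In case $(i)$ of Theorem~\ref{thm:main} the group is relatively compact in norm, and so a sequence of nontrivial elements converges to the identity in norm. In case $(ii)$ such a sequence converges to the identity strongly. In neither case is $G$ discrete.
\end{proof}

\section{General bounded groups}

In this section $X$ satisfies the hypotheses of Theorem~\ref{thm:few}. We denote the quotient map onto $\Lc(X)/\In(X)$ by $\pi$. Since this algebra is finite-dimensional, every operator on $X$ has finite essential spectrum. We call a set of operators \emph{small} if its linear span is finite-dimensional. Products and finite unions of small sets are small. In particular, a group is small if it has a small subgroup of finite index.

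\begin{lemma}\label{lem:riesz}
Every Riesz group on a complemented subspace of $X$ is small and has finite-dimensional support, with the decomposition given in Theorem~\ref{thm:main}, $(i)$.
\end{lemma}
\begin{proof}
Extend the group by the identity on a complement. Case $(ii)$ of Theorem~\ref{thm:main} would yield an operator with infinite essential spectrum. So we are in case $(i)$.
\end{proof}

For the next three statements we assume that $X$ is complex and that $G$ is a norm-closed bounded group on $X$.

\begin{lemma}\label{lem:algebraic}
For each $g\in G$ the closure $C_g$ of $\langle g\rangle$ is a small compact abelian Lie group.
\end{lemma}
\begin{proof}
The spectrum of $g$ is a countable subset of the unit circle. We can thus split it into finitely many closed pieces, each of which contains exactly one point $\lambda$ of the essential spectrum. On the corresponding spectral subspace $\lambda^{-1}g$ generates a Riesz group, which is small by Lemma~\ref{lem:riesz}. Hence $\langle g\rangle$ is small. Its closure is a closed and bounded subgroup of the unit group of a finite-dimensional algebra.
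\end{proof}

The closure $K$ of $\pi(G)$ is a compact Lie group.

\begin{lemma}\label{lem:normal}
If $K$ is connected, then $G$ has a small normal subgroup $G_1$ such that $\pi(G)$ is contained in the linear span of $\pi(G_1)$.
\end{lemma}
\begin{proof}
The kernel $N$ of $\pi$ in $G$ is small by Lemma~\ref{lem:riesz}. Let $C_g^0$ be the identity component of $C_g$, and let $\mathfrak h$ be the linear span of the Lie algebras of all the tori $\pi(C_g^0)$. It is invariant under conjugation by $\pi(G)$ and hence an ideal in the Lie algebra of $K$. Choose $g_1,\ldots,g_n$ such that the Lie algebras of the tori $\pi(C^0_{g_i})$ span $\mathfrak h$, and put $P=C^0_{g_1}\cdots C^0_{g_n}$. This is a small subset of $G$.

Let $H$ be the connected normal subgroup of $K$ with Lie algebra $\mathfrak h$. The semisimple part $H'$ of $H$ is compact, and the abelian group $H/H'$ is the image of the compact set $\pi(P)$. So $H$ is compact. By the choice of the $g_i$ the set $\pi(P)$ is a neighbourhood of the identity in $H$, and therefore $H=\pi(P)^k$ for some $k$. Consequently the normal subgroup
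\[
G_0=G\cap\pi^{-1}(H)=P^kN
\]
is small.

Every $g\in G$ has a positive power in $C_g^0\subset G_0$. Hence $G/G_0$ is a dense torsion subgroup of the compact connected Lie group $K/H$. By the Jordan--Schur theorem a torsion subgroup of $\GL_d(\mathbb C)$ has an abelian subgroup of finite index \cite[\S36]{CR}. It follows that $K/H$, and thus $G/G_0$, is abelian.

Now let $G_1$ be generated by $G_0$ and finitely many elements of $G$ whose images span the same space as $\pi(G)$. Since $G/G_0$ is an abelian torsion group, $G_1$ is normal in $G$ and contains $G_0$ with finite index. So it is small.
\end{proof}

\begin{proposition}\label{prp:small}
The group $G$ is small.
\end{proposition}
\begin{proof}
After passing to a closed subgroup of finite index we can assume that $K$ is connected. Let $\A_1$ be the linear span of the group $G_1$ from Lemma~\ref{lem:normal}. It is a finite-dimensional semisimple algebra, since $G_1$ is relatively compact. Conjugation by $G$ permutes the minimal central idempotents of $\A_1$. Let $G'$ be the subgroup of finite index that fixes all of them. It suffices to show that $G'$ is small on $zX$ for each such idempotent $z$.

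We have $z\A_1\cong\End(W)$ for a finite-dimensional space $W$, and accordingly $zX=W\otimes M$. Here $M$ is the range of a minimal idempotent of $z\A_1$, hence a complemented subspace of $X$. We can assume that $M$ is infinite-dimensional. Every automorphism of $\End(W)$ is inner, and the commutant of $\End(W)\otimes1$ is $1\otimes\Lc(M)$. Thus each $g\in G'$ acts on $zX$ as $a_g\otimes b_g$ with $a_g\in\GL(W)$ and $b_g\in\GL(M)$.

By the choice of $G_1$, the element $g$ agrees with an element of $\A_1$ modulo $\In(X)$. Fix a basis of $W$ and regard $a_g\otimes b_g$ as a matrix with entries $(a_g)_{ij}b_g\in\Lc(M)$. Then these entries are inessential perturbations of scalars. So $b_g$ is an inessential perturbation of a scalar, and this scalar is nonzero as $b_g$ is invertible. We normalize the factors by requiring $b_g-1\in\In(M)$. This determines them uniquely, and so $g\mapsto a_g$ and $g\mapsto b_g$ are homomorphisms.

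The number $(a_g)_{ij}$ lies in the essential spectrum of the entry $(a_g)_{ij}b_g$. Hence the $a_g$ are uniformly bounded, and so are the operators $1\otimes b_g=(a_{g^{-1}}\otimes1)\,g|_{zX}$. Therefore the $b_g$ form a Riesz group on $M$, which is small by Lemma~\ref{lem:riesz}. The claim follows, because $G'$ acts on $zX$ by elements of $\End(W)\otimes\operatorname{span}\{b_g\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
$(i)$ For complex $X$ apply Proposition~\ref{prp:small} to the closure of the given group. For real $X$ we identify the complexification with $X\oplus X$. It does not contain $c_0$, since series with bounded finite subsums converge in both summands. Operators whose real and imaginary parts lie in $\In(X)$ are inessential on it. So it satisfies the hypotheses of the theorem, and the claim follows from the complex case. An isometry group is norm-closed and thus a compact subgroup of the unit group of a finite-dimensional algebra.

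$(ii)$ In this case $\pi$ maps a bounded group $G$ to the scalars of modulus one. The operators $\pi(g)^{-1}g$ form a Riesz group, and the claim follows from Lemma~\ref{lem:riesz}.

$(iii)$ Let $G$ be a bounded group and let $\A$ be its linear span. By $(i)$ the ranges of the finite rank operators in $\A$ span a finite-dimensional subspace $F$. Choose $x\notin F$. The subspace $\A x$ is finite-dimensional and $G$-invariant. Averaging a projection onto it over the compact group $\overline G$ gives a projection $R$ onto $\A x$ that commutes with $G$. The involution $1-2R$ and $G$ generate a bounded group. This group is strictly larger than $G$, since otherwise $R$ would lie in $\A$ and $x=Rx$ would lie in $F$.
\end{proof}

\section{Decomposability}

Suppose that $X$ does not contain $c_0$ and that a bounded finitary group contains nontrivial elements $g_k$ with $(g_k-1)(g_l-1)=0$ for all $k\neq l$. Then the projections $Q_{\langle g_k\rangle}$ are pairwise orthogonal, and their finite subsums have norm at most $2$. Summing every second one of them decomposes $X$ into two infinite-dimensional subspaces. For an almost disjoint sequence our argument only produces operators with large essential spectrum, and the second example of Section~\ref{sub:examples} shows that exact disjointness cannot be achieved in general. We do not know the answer to the following question.

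\begin{qst}
Is there an indecomposable Banach space without copies of $c_0$ that carries a bounded finitary group with infinite-dimensional support?
\end{qst}

\end{document}
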